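\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bw}{\bm{\omega}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Extended Depth of Field via Computational Cameras: Sharp Transfer Function Limit and Optimal Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to absolute constants, how much contrast a camera can preserve over an extended depth range. Let $n=AS\Omega$ be the product of the aperture width, the defocus range, and the spatial bandwidth. In 2009, Levin \emph{et al.} bounded the worst-case squared modulation transfer function (MTF) by order $n^{-1}$, and proposed a lattice-focal lens whose expected squared MTF is approximately of order $n^{-4/3}$. We close this gap. First, we prove that every camera in their ray model has band-averaged squared MTF $O(n^{-4/3})$ at most depths, with no logarithmic loss. Next, we construct a single-exposure camera whose squared MTF is at least a constant times $n^{-4/3}$ at every depth and every frequency of the band. The max-min value is therefore $\Theta(n^{-4/3})$. We also give a static lens, with facets ordered along the Hilbert curve, that attains the band-averaged limit for all bandwidths up to its cutoff simultaneously. Finally, we extend the upper bound to pupil masks with diffraction, without loss at short wavelengths, and with an arbitrarily small loss in the exponent otherwise, given a recently announced Fourier restriction theorem.
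\end{abstract}

\section{Introduction}
A wide aperture collects more light but keeps a narrower range of depths in focus. Computational cameras relax this tradeoff by shaping the defocus blur and removing it by deconvolution. Deconvolution amplifies noise wherever the modulation transfer function (MTF) is small. The basic design problem is thus to keep the MTF large over a given range of depths and spatial frequencies.

Many designs have been proposed, including focal sweep \cite{hausler,nagahara}, wavefront coding \cite{dowski}, coded apertures \cite{levin07}, diffusers \cite{cossairt}, and learned phase masks \cite{akpinar}. Let $A$ be the aperture width, $S$ the defocus range, $\Omega$ the bandwidth, and $n=AS\Omega$, which is the uncorrected blur size in resolution cells. At a typical frequency near the band edge, focal sweep and wavefront coding have normalized squared MTF of order $n^{-2}$ \cite{levin09}.

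A second line of work concerns fundamental limits \cite{levin09,bagheri,bando}. The closest to ours is that of Levin \emph{et al.} \cite{levin09}. By Parseval's identity, they showed that no camera has worst-case squared MTF above order $n^{-1}$. They also introduced the lattice-focal lens, which divides the aperture into about $n^{2/3}$ squares focused at different depths, and estimated its expected squared MTF as order $n^{-4/3}$. When unknown object motion is added to unknown depth, the analogous bound is attained up to a constant by focal sweep \cite{bando}.

For depth alone, the problem was left open on both sides. The bound and the best design differ by the unbounded factor $n^{1/3}$, and to our knowledge this gap has not been narrowed since \cite{levin09}. Moreover, an estimate of the expected MTF does not exclude zeros caused by cancellation between facets, so it gives no worst-case guarantee.

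We treat the upper bound as a problem of Kakeya type, since a camera selects lines in three-space with a limited amount of light in each direction. Our proof uses the bush argument of Bourgain \cite{bourgain}, the hairbrush and two-ends ideas of Wolff \cite{wolff}, the $L^2$ argument of C\'ordoba \cite{cordoba}, and the standard separation of wide and narrow angles \cite{tvv}. The three-dimensional Kakeya set conjecture was proved in \cite{wangzahl}, and a proof of the maximal version was announced in \cite{oaikakeya}. The latter would give our exponent with an extra factor $n^{\epsilon}$. Our argument uses neither result and removes that factor. The contributions are the following.
\begin{itemize}
\item First, we prove that for every camera and every $t>0$, the band-averaged squared MTF exceeds $tn^{-4/3}$ on at most a fraction $O(t^{-3/4})$ of the depth range. Hence the bound of \cite{levin09} cannot be attained, even on average over the band. We also extend this conclusion to wave optics.
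\item Next, we construct a camera whose squared MTF is at least a constant times $n^{-4/3}$ at all depths and all frequencies of the band. This solves the max-min problem up to absolute constants.
\item Finally, we show that one static lens can attain the band-averaged limit on all smaller bands as well, whereas the lattice-focal lens is tuned to a single bandwidth.
\end{itemize}

{\it Notations:} Boldface letters are vectors in $\R^2$, and $\jj=\sqrt{-1}$. The symbol $|\cdot|$ stands for the modulus, the Euclidean norm, or the Lebesgue measure. We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. All sets are Borel, and $\E$ denotes expectation.

\section{System Model}
We adopt the light-field model of \cite{levin09}. The aperture is a square of side $A$. Depth is described by a slope, which is affine in inverse distance and ranges over an interval of length $S$. We measure aperture positions in units of $A$, slopes in units of $S$, and sensor positions in units of $AS$. The aperture then becomes $[0,1]^2$, the depth becomes $s\in[0,1]$, and the band becomes $|\bw|\le n$.

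A \emph{ray} is a pair $\ell=(\bc,\bu)$. Here $\bu$ is its position in the aperture, also called its direction, and $\bc$ is the displacement imposed by the optics. For a point source at depth $s$, the ray lands at
\begin{align}
\ell(s)=\bc+s\bu .
\end{align}
A \emph{camera} is a nonnegative measure $\rho$ on rays with $\bu\in[0,1]^2$ such that
\begin{align}\label{eq:passive}
\rho\{\ell:\bu\in \mathcal B\}\le|\mathcal B|\quad\text{for all }\mathcal B\subset\R^2 .
\end{align}
This measure is the lens kernel of \cite{levin09}, and \eqref{eq:passive} says that the optics create no light. The model covers refractive elements, masks, diffusers, and settings that vary during the exposure.

The point spread function $\mu_s$ is the image of $\rho$ under $\ell\mapsto\ell(s)$. Its Fourier transform is
\begin{align}
H(\bw,s)=\int e^{-2\pi\jj\,\bw\cdot\ell(s)}\,d\rho(\ell),
\end{align}
and $|H|$ is the MTF, normalized by the aperture area. We study the max-min value and the band average,
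\begin{align}
V(n)&=\sup_{\rho}\ \min_{s\in[0,1]}\ \min_{|\bw|\le n}|H(\bw,s)|^2,\\
G(n,s)&=\frac1{\pi n^2}\int_{|\bw|\le n}|H(\bw,s)|^2\,d\bw .\label{eq:G}
\end{align}
In these units, the bound of \cite{levin09} reads $\min_s|H(\bw,s)|^2\lesssim1/|\bw|$, which gives $V(n)\lesssim n^{-1}$.

\section{Depth-of-Field Limit}
This section bounds $G$, first in the ray model and then in the presence of diffraction.

\subsection{General Case with Arbitrary Cameras}
The following bound does not depend on the aperture shape.

\begin{proposition}\label{prop:upper}
Let $\rho$ be a measure on $\R^2\times\R^2$ of finite total mass $M$ that satisfies \eqref{eq:passive}. Then, for all $n,h>0$,
\begin{align}\label{eq:weak}
\big|\{s\in\R:G(n,s)>h\}\big|\lesssim\frac{M}{n\,h^{3/4}} .
\end{align}
\end{proposition}
\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

A camera has $M\le1$. Taking $h=tn^{-4/3}$ with a large constant $t$ shows that
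\begin{align}\label{eq:upper}
\min_{s\in[0,1]}G(n,s)\lesssim n^{-4/3},\qquad V(n)\lesssim n^{-4/3}.
\end{align}
By Jensen's inequality, the mean noise gain of the inverse filter on the band is at least $1/G(n,s)$. It is therefore at least of order $n^{4/3}$ at most depths, even when the depth is known.

The exponent has a simple interpretation. Rays of total mass $m$ have directions spread over a distance of at least about $\sqrt m$. They can thus stay within one pixel of side $1/n$ only over a depth interval of length about $1/(n\sqrt m)$. Covering all depths with $1/m$ disjoint bundles forces $m\lesssim n^{-2/3}$, and each bundle gives $G\asymp m^2$. The proof shows that nothing is gained by reusing rays at many depths or by forming many bright pixels at once.

\subsection{Extension to Pupil Masks with Diffraction}
Let $P$ be a complex pupil function supported in $[0,1]^2$, with $|P|\le1$. Let $1/\eta$ be the diffraction cutoff along the axes, so that $\eta$ is proportional to the wavelength. In the Fresnel approximation, the transfer function is
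\begin{align}
H_P(\bw,s)=\int P\big(\bu+\tfrac{\eta\bw}2\big)\overline{P\big(\bu-\tfrac{\eta\bw}2\big)}\,e^{-2\pi\jj s\bw\cdot\bu}\,d\bu .
\end{align}
Define $G_P$ from $H_P$ as in \eqref{eq:G}. For $f$ supported in $[0,1]^2$, put $\mathcal Ef(\by,t)=\int f(\bu)e^{2\pi\jj(\by\cdot\bu-t|\bu|^2/2)}d\bu$. The restriction estimate at exponent $r$ is the statement that, for all such $f$,
\begin{align}\label{eq:restr}
\|\mathcal Ef\|_{L^r(\R^3)}\le C_r\|f\|_\infty .
\end{align}

\begin{proposition}\label{prop:wave}
Let $1\le n\le1/\eta$.
\begin{enumerate}
\item If $n^2\eta\le1$, then $|\{s\in[0,1]:G_P(n,s)>h\}|\lesssim n^{-1}h^{-3/4}$ for all $h>0$.
\item If $n^2\eta\ge1$ and \eqref{eq:restr} holds for some $r\in(3,4]$, then $\int G_P(n,s)^{r/4}ds\lesssim C_r^r\,n^{r-4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:wave}.
\end{proof}

Whenever \eqref{eq:restr} holds, we thus have $\min_{s\in[0,1]}G_P(n,s)=O(n^{-4(4-r)/r})$, uniformly in the mask and the wavelength. Estimate \eqref{eq:restr} is proved for $r>22/7$ in the preprint \cite{wangwu}. This gives $O(n^{-12/11+\epsilon})$, which already rules out order $n^{-1}$. The preprint \cite{oairestr} establishes it for all $r>3$, which gives $O(n^{-4/3+\epsilon})$. No other result of this paper depends on these preprints.

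\section{Optimal Camera Designs}
We now give two cameras that attain \eqref{eq:upper} in the ray model. In both, the rays pass through or near a curve $s\mapsto\bp(s)$, whose derivative $\bU$ sweeps the aperture. Neighboring bundles then arrive in phase instead of cancelling.

\subsection{Raster Camera for the Worst-Case MTF}\label{sec:raster}
Let $g_0(x)=\frac32\max(1-|x|,0)^2$ and $g=g_0*g_0$. Let $V_1,V_2,W_1,W_2$ be independent random variables with density $g$. Fix a large absolute constant $K\ge1$ and set $\eps=n^{-1/3}/(4K)$.

Let $U_1$ be the triangular wave with $U_1(m\eps)=(-1)^m/2$ for $m\in\mathbb Z$, linear in between. We call the points $m\eps$ \emph{corners} and the intervals between them \emph{rows}. Put
\begin{align}
\bU(\sigma)=(U_1(\sigma),\sigma),\qquad\bp(\sigma)=\int_0^\sigma\bU(t)\,dt .
\end{align}
Each row acts as a thin strip of a cubic phase mask \cite{dowski}.

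A ray is determined by its direction $\bu$ and its position $\ell(\sigma)$ at one depth. Integrating over $\sigma\in[-1,2]$, we define two measures whose rays satisfy $\ell(\sigma)=\bp(\sigma)$:
\begin{align}
\rho_1:\quad&\bu=\bU(\sigma)+K\eps(V_1,V_2),\\
\rho_2:\quad&\bu=(5KV_1,\ \sigma+5K\eps V_2).
\end{align}
Let $\bar\rho_1$ be $\rho_1$ with $\bc$ shifted by $(\eps W_1,\eps^2W_2)$. Let $\bar\rho_2$ be $\rho_2$ with $\bc$ shifted by $5K(\eps W_1,\eps^2W_2)$. For a large absolute constant $B$, the design is
\begin{align}\label{eq:design}
\rho=\rho_1-\bar\rho_1+B(\rho_2+\bar\rho_2),
\end{align}
rescaled to fit the aperture. The measure $\rho_1$ carries the high frequencies. Subtracting $\bar\rho_1$ damps its response at low frequencies, where different rows could cancel. The last term makes $\rho$ nonnegative and supplies those frequencies.

\begin{proposition}\label{prop:raster}
For every $n\ge1$, a rescaling of \eqref{eq:design} is a camera with $|H(\bw,s)|^2\gtrsim n^{-4/3}$ for all $|\bw|\le n$ and $s\in[0,1]$. Consequently,
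\begin{align}\label{eq:main}
V(n)\asymp n^{-4/3}.
\end{align}
\end{proposition}
\begin{proof}
See Appendix \ref{app:raster}.
\end{proof}

In physical units, the optimal worst-case power spectrum is thus of order $A^{8/3}S^{-4/3}\Omega^{-4/3}$. The approximate expression for the lattice-focal lens in \cite{levin09} has the optimal order at the band edge, and the Parseval bound there is too large by the factor $(AS\Omega)^{1/3}$.

\subsection{Hilbert Lens for All Bandwidths}
Now let $\bU:[0,1]\to[0,1]^2$ be the Hilbert curve \cite{sagan}, and again put $\bp(\sigma)=\int_0^\sigma\bU$. Divide $[0,1]$ into $4^k$ equal intervals $I_i$ with midpoints $\sigma_i$. Each $\bU(I_i)$ is a square of side $2^{-k}$. On this square we place a thin lens and a prism, so that
\begin{align}\label{eq:hilbert}
\ell(s)=\bp(\sigma_i)+(s-\sigma_i)\bu,\qquad\bu\in\bU(I_i).
\end{align}
This is a lattice-focal lens with a specific ordering and alignment of its facets. It is static and blocks no light.

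\begin{proposition}\label{prop:hilbert}
The lens \eqref{eq:hilbert} satisfies $G(n,s)\ge n^{-4/3}/4000$ for all $s\in[0,1]$ and all $1\le n\le8^k/60$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:hilbert}.
\end{proof}

For comparison, a lattice-focal lens tuned to bandwidth $n_0$ has expected squared MTF of approximate order $n_0^{-1/3}/|\bw|$ \cite{levin09}. On a smaller band $n$, this averages to order $n_0^{-1/3}n^{-1}$. With the same order of facet count, the Hilbert lens gains a factor of order $(n_0/n)^{1/3}$. By \eqref{eq:upper}, no camera does better on any of these bands, up to a constant.

\section{Conclusion}
This paper showed that the best worst-case squared MTF of an extended depth-of-field camera is of order $(AS\Omega)^{-4/3}$ in the ray model. The upper bound holds even on average over the band and at most depths. It is matched pointwise by a raster camera, and on average over all bands by a Hilbert lens. The constants were not optimized. With diffraction we obtained upper bounds only, and the optimal order near the diffraction cutoff remains open.

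\appendix
\subsection{Proof of Proposition \ref{prop:upper}}\label{app:upper}
We first work with unit pixels $Q_{\bm q}=\bm q+[0,1)^2$, $\bm q\in\mathbb Z^2$. A \emph{cell} is a pair $z=(s,\bm q)$, and $\ell$ passes through $z$ if $\ell(s)\in Q_{\bm q}$. For a set $Z$ of cells, $|Z|$ is the product of Lebesgue and counting measure, and is always assumed finite. We say that $Z$ has \emph{width} $a$ if it contains at most $a$ cells at each depth.

For a set $X$ of rays, let $w_X(z)$ be the mass of the rays of $X$ through $z$. Let $S_Z(\ell)$ be the set of depths at which $\ell$ passes through a cell of $Z$. By Fubini's theorem,
\begin{align}
I(X,Z)\triangleq\int_X|S_Z(\ell)|\,d\rho=\int_Zw_X .
\end{align}
The first lemma is the usual minimum-degree pruning.

\begin{lemma}\label{lem:prune}
Suppose that $w_X\ge\kappa$ on $Z$ and $\kappa|Z|>2\tau\rho(X)$. Then there are $X'\subset X$ and $Z'\subset Z$ with $|Z'|>0$ such that $|S_{Z'}|\ge\tau$ on $X'$ and $w_{X'}\ge\kappa/2$ on $Z'$.
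\end{lemma}
\begin{proof}
Start from $X_0=X$ and $Z_0=Z$, and set
\begin{align*}
X_{i+1}&=\{\ell\in X_i:|S_{Z_i}(\ell)|\ge\tau\},\\
Z_{i+1}&=\{z\in Z_i:w_{X_{i+1}}(z)\ge\kappa/2\}.
\end{align*}
Let $X'$ and $Z'$ be the intersections of these sequences. Both lower bounds pass to the limit because all measures are finite. All deletions together reduce $I$ by at most $\tau\rho(X)+\kappa|Z|/2$, which is less than $\kappa|Z|\le I(X,Z)$. Hence $I(X',Z')>0$.
\end{proof}

The second lemma is a hairbrush estimate whose logarithms involve only $\tau$, and not the range of depths or directions.

\begin{lemma}\label{lem:brush}
Let $\tau\ge4096$, $1\le a\le\tau^5$, and $1/16\le\theta\le\tau^2$. Let $Z$ have width $a$ and $|Z|>0$, and let $|S_Z|\ge\tau$ on $X$. Suppose that for every $z\in Z$ and $\bv\in\R^2$, the rays of $X$ through $z$ with $|\bu-\bv|\ge\theta$ have mass at least $1/64$. Then
\begin{align}\label{eq:brush}
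|Z|\gtrsim\frac{\theta\tau^4}{\log\tau},\qquad a\gtrsim\frac{\theta\tau^3}{\log^3\tau}.
\end{align}
\end{lemma}
\begin{proof}
Write $S=S_Z$.

\emph{1) Localization.} The rays through two given cells at depths $s\ne t$ have directions in a square of side $2/|s-t|$. By \eqref{eq:passive}, their mass is at most $4/|s-t|^2$. Fix $z\in Z$ at depth $s$. The integral of $|S(\ell)\setminus[s-a,s+a]|$ over the rays through $z$ is then at most
\begin{align*}
\int_{|t-s|>a}\frac{4a}{|t-s|^2}\,dt=8 .
\end{align*}
Call a ray through $z$ \emph{local} if $|S(\ell)\setminus[s-a,s+a]|\le\tau/4$. The other rays through $z$ have mass at most $32/\tau\le1/128$.

\emph{2) Choice of the stem.} Let $b_*$ be the infimum of the lengths of intervals $J$ such that $|S(\ell)\cap J|\ge\tau/20$ for some $\ell\in X$. Since $X$ contains local rays, $\tau/20\le b_*\le2a$. Choose such a ray $\ell_0$ and a closed interval $J$ of length $b<2b_*$. Translate the depth so that $J=[-b/2,b/2]$.

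For every $\ell\in X$, an interval of length $b/2$ contains less than $\tau/20$ of $S(\ell)$. Hence $[-2b,2b]$ contains less than $2\tau/5$ of it. If $\ell\in X$ is local for a cell at a depth in $J$, it follows that
\begin{align}\label{eq:far}
|S(\ell)\cap F|\ge\tau/3,\qquad F=\{t:2b\le|t|\le3a\}.
\end{align}

\emph{3) Mass of the hairs.} For a ray $\ell$, put $\bv=\bu-\bu_0$, where $\bu_0$ is the direction of $\ell_0$. Let $\mathcal H_0$ consist of the $\ell\in X$ that satisfy \eqref{eq:far}, $|\bv|\ge\theta$, and $|\ell(r)-\ell_0(r)|\le\sqrt2$ for some $r\in J$.

For each $r\in S(\ell_0)\cap J$, Steps 1 and 2 show that rays of $\mathcal H_0$ of mass at least $1/128$ share the cell of $\ell_0(r)$. A ray with $|\bv|\ge\theta$ does so for a set of $r$ of measure at most $3/\theta$. Integrating over $r$ gives $\rho(\mathcal H_0)\ge\theta\tau/7680$. Since $\rho$ has no atoms, we can choose $\mathcal H\subset\mathcal H_0$ of mass exactly $\nu=\theta\tau/8000$.

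\emph{4) Collisions between hairs.} Let $D$ run over the numbers $2b,4b,8b,\dots$ not exceeding $3a$. There are $O(\log\tau)$ of them. Put $F_D=\{t:D\le|t|<2D\}$, and let $Z_D$ be the part of $Z$ at depths in $F_D$.

Suppose that $\ell,\ell'\in\mathcal H$ share a cell at depth $t\in F_D$, and let $r,r'\in J$ be as in Step 3. Then
\begin{align*}
|(t-r')\bv'-(t-r)\bv|\le3\sqrt2,\qquad|t-r'|\ge3D/4 .
\end{align*}
Thus $\bv'$ lies within $6/D$ of the line $\R\bv$. Moreover, the two rays share a cell for a set of $t\in F_D$ of measure at most $\min(2D,3/|y|)$, where $y$ is the component of $\bv'-\bv$ along $\bv$.

Fix $\ell$ and integrate this measure over $\ell'\in\mathcal H$. Use \eqref{eq:passive} where $|y|\le\nu D$, and $\rho(\mathcal H)=\nu$ elsewhere. The result is at most
\begin{align*}
\frac{12}D\int_{-\nu D}^{\nu D}\min\Big(2D,\frac3{|y|}\Big)dy+\frac3D\lesssim\frac{\log\tau}D,
\end{align*}
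because $\nu\le\tau^3$ and $D\le3\tau^5$. Integrating over $\ell$ gives $\int_{Z_D}w_{\mathcal H}^2\lesssim\nu\log\tau/D$.

\emph{5) Conclusion.} By \eqref{eq:far} and the Cauchy--Schwarz inequality,
\begin{align*}
\frac{\nu\tau}3\le\sum_D\int_{Z_D}w_{\mathcal H}\lesssim\sum_D\Big(\frac{|Z_D|\,\nu\log\tau}D\Big)^{1/2}.
\end{align*}
Using $|Z_D|\le|Z|$ and $\sum_DD^{-1/2}\lesssim\tau^{-1/2}$ gives $|Z|\gtrsim\nu\tau^3/\log\tau$. Using instead $|Z_D|\le2aD$ gives $a\gtrsim\nu\tau^2/\log^3\tau$. These are the bounds \eqref{eq:brush}.
\end{proof}

\begin{lemma}\label{lem:count}
If $Z$ has width $a\ge1$ and the rays through each of its cells have mass at least $1$, then $|Z|\lesssim a^{5/21}M$.
\end{lemma}
\begin{proof}
Put $\tau=\max(\tau_0,a^{5/21})$, with $\tau_0$ a large absolute constant, and put $\theta=\tau^{7/5}$. Tile the plane of directions by squares $\mathcal B$ of side $2\theta$. Let $X_{\mathcal B}$ be the set of rays with $\bu\in\mathcal B$. Call $z\in Z$ \emph{narrow} if $w_{X_{\mathcal B}}(z)\ge1/16$ for some $\mathcal B$, and \emph{broad} otherwise.

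Suppose that the broad cells have measure greater than $2\tau M$. Apply Lemma \ref{lem:prune} to them, with all rays and $\kappa=1$. Each remaining cell keeps mass at least $1/2$. An open disc of radius $\theta$ meets at most four squares, so it accounts for less than $1/4$ of this mass. Lemma \ref{lem:brush} then gives $a\gtrsim\tau^{22/5}/\log^3\tau$. For large $\tau_0$, this contradicts $a\le\tau^{21/5}$.

Assign each narrow cell to the first qualifying square in a fixed enumeration, and let $Z_{\mathcal B}$ be the cells assigned to $\mathcal B$. Suppose that $|Z_{\mathcal B}|>33\tau\rho(X_{\mathcal B})$. Then $\rho(X_{\mathcal B})>0$, and we can pass to a subset of measure exactly $33\tau\rho(X_{\mathcal B})$. By \eqref{eq:passive}, this measure is at most $132\tau\theta^2=132\tau^{19/5}$.

Apply Lemma \ref{lem:prune} to this subset and $X_{\mathcal B}$, with $\kappa=1/16$. Each remaining cell keeps mass at least $1/32$. By \eqref{eq:passive}, a disc of radius $1/16$ accounts for at most $\pi/256<1/64$ of it. Lemma \ref{lem:brush}, with $1/16$ in place of $\theta$, shows that the subset has measure $\gtrsim\tau^4/\log\tau$. This is again a contradiction for large $\tau_0$.

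Summing over the squares, we obtain $|Z|\le2\tau M+33\tau M$.
\end{proof}

We now take pixels of side $1/n$. Let $m_1(s)\ge m_2(s)\ge\cdots$ be their masses under $\mu_s$. For $m>0$, make the change of variables
\begin{align*}
\bc\to n\bc,\quad\bu\to\bu/\sqrt m,\quad s\to n\sqrt m\,s,\quad\rho\to\rho/m .
\end{align*}
It preserves \eqref{eq:passive}, and turns these pixels into unit pixels and mass $m$ into mass $1$. At each depth where $m_a(s)\ge m$, select the first $a$ pixels of mass at least $m$ in a fixed enumeration. Lemma \ref{lem:count}, applied on bounded depth intervals, yields
\begin{align}\label{eq:level}
\big|\{s:m_a(s)\ge m\}\big|\lesssim\frac Mn\,m^{-3/2}a^{-16/21}.
\end{align}

Next, the indicator of the band is at most $e^{\pi}e^{-\pi|\bw|^2/n^2}$, so
\begin{align*}
G(n,s)&\lesssim\iint e^{-\pi n^2|\bx-\bx'|^2}d\mu_s(\bx)\,d\mu_s(\bx')\\
&\lesssim\sum_{i\ge1}m_i(s)^2\le\sum_{a=1,2,4,\dots}a\,m_a(s)^2 .
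\end{align*}
The second inequality follows from $2xy\le x^2+y^2$ applied to pairs of pixels. If $G(n,s)>h$, then $m_a(s)^2\gtrsim h\,a^{-1.01}$ for some dyadic $a$. By \eqref{eq:level}, the set of such $s$ has measure
\begin{align*}
\lesssim\frac M{n\,h^{3/4}}\sum_{a=1,2,4,\dots}a^{0.7575-16/21}.
\end{align*}
The series converges because $16/21>0.76$. This proves \eqref{eq:weak}.

\subsection{Proof of Proposition \ref{prop:wave}}\label{app:wave}
For part 1), we use the standard passage from waves to rays by smoothing the Wigner distribution \cite{zhang}. Let $\gamma(\by)=(2/\eta)^{1/2}e^{-\pi|\by|^2/\eta}$, and let $\rho$ have density
\begin{align*}
\eta^{-2}\Big|\int P(\by)\gamma(\by-\bu)e^{2\pi\jj\,\bc\cdot\by/\eta}d\by\Big|^2 .
\end{align*}
By Plancherel's theorem, its $\bu$-marginal is $|P|^2*\gamma^2\le1$. So $\rho$ satisfies \eqref{eq:passive} and has $M\le1$. Integrating first in $\bc$ and then evaluating a Gaussian integral in $\bu$ gives
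\begin{align*}
H(\bw,s)=H_P(\bw,s)\,e^{-\pi\eta|\bw|^2(1+s^2)/2}.
\end{align*}
The last factor is at least $e^{-\pi}$ for $|\bw|\le n$ and $s\in[0,1]$. Hence $G_P\le e^{2\pi}G$, and Proposition \ref{prop:upper} applies.

For part 2), put $\nu=n\eta\in[1/n,1]$ and $t=s/\eta$. Then $H_P(\bw,s)$ is the Fourier transform of $|\mathcal EP(\cdot,t)|^2$ at $\eta\bw$. Split $P=\sum_iP_i$ along a grid of side $\nu$, and let $\Gamma=\sum_i|\mathcal EP_i|^2$. At frequencies $|\eta\bw|\le\nu$, only the products $\mathcal EP_i\overline{\mathcal EP_{i'}}$ from equal or adjacent squares contribute. Their sum is at most $9\Gamma$ in modulus.

The H\"older and Hausdorff--Young inequalities, the latter with exponent $r/2\le2$, give
\begin{align*}
G_P(n,s)^{r/4}\lesssim\nu^{2-r}\int\Gamma(\by,t)^{r/2}d\by .
\end{align*}
Applying \eqref{eq:restr} to $\sum_i\pm P_i$ with random signs and using Khintchine's inequality gives $\iint\Gamma^{r/2}d\by\,dt\lesssim C_r^r$. Therefore
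\begin{align*}
\int G_P^{r/4}ds\lesssim C_r^r\,\eta\nu^{2-r}=C_r^r\,n^{-1}\nu^{3-r}\le C_r^r\,n^{r-4}.
\end{align*}

\subsection{Proof of Proposition \ref{prop:raster}}\label{app:raster}
The density $g$ is bounded, vanishes outside $[-2,2]$, and is bounded below on $[-1,1]$. Its transform is
\begin{align*}
\hat g(t)=\int g(x)e^{-\jj tx}dx=\Big(\frac{6(t-\sin t)}{t^3}\Big)^2 .
\end{align*}
This function is even, positive, and $O(t^{-4})$. It decreases for $t>0$ because $3\sin t\le t(2+\cos t)$. We need the following positivity property of Fresnel integrals.

\begin{lemma}\label{lem:fresnel}
Let $E(t)=\hat g(a_1t)\hat g(a_2t)$ and $x_0=1/\max(|a_1|,|a_2|)<\infty$. Let $T>0$ and $\alpha\in\R$. Suppose that either
\begin{enumerate}
\item $I=[0,T]$ or $I=[-T,0]$, and $\psi(t)=\alpha t^2/2$; or
\item $I=[-T,T]$, and $\psi$ is continuous with $\psi(0)=0$ and $\psi'(t)=\pm\alpha t$, where the sign changes at most once.
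\end{enumerate}
Let $f$ be $L$-Lipschitz on $I$ with $f(0)=1$. There is an absolute constant $c_*>0$ such that $Lx_0\le c_*$ implies
\begin{align*}
\Re\int_Ie^{\jj\psi}fE\,dt\gtrsim\min(x_0,T,|\alpha|^{-1/2}).
\end{align*}
\end{lemma}
\begin{proof}
For $0<x\le T$, put $I_x=I\cap[-x,x]$. We first show that
\begin{align}\label{eq:cos}
\int_{I_x}\cos\psi\,dt\gtrsim\min(x,|\alpha|^{-1/2}).
\end{align}
This is trivial for $\alpha=0$, and otherwise we rescale to $|\alpha|=\pi$. The Fresnel integral $\mathsf C(x)=\int_0^x\cos(\pi t^2/2)dt$ satisfies $\mathsf C(x)\ge2x/3$ on $[0,1]$. It also satisfies $\mathsf C>0.52$ on $[1,\sqrt2]$ and $\mathsf C>0.32$ on $[1,\infty)$ \cite[Ch.~7]{as}. This settles case 1), and case 2) without a sign change.

By symmetry, let the sign change at $t_0\ge0$, with $\psi=\pi t^2/2$ for $t\le t_0$ and $\psi=\pi(t_0^2-t^2/2)$ for $t\ge t_0$. Put $t_1=\max(1,t_0)$. Since $|\psi|\le\pi t^2/2$, the integral in \eqref{eq:cos} is at least $2\mathsf C(x)$ when $x\le t_1$. For $x>t_1$, the second mean value theorem shows that it is at least
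\begin{align*}
\mathsf C(x)+\mathsf C(t_1)-\frac2{\pi t_1}.
\end{align*}
This exceeds $0.32+0.52-0.64$ if $t_1\le\sqrt2$, and $0.32+0.32-0.46$ otherwise. Hence \eqref{eq:cos} holds.

Van der Corput's lemma gives $|\int_0^ye^{\jj\psi}dt|\lesssim\min(|y|,|\alpha|^{-1/2})$. Integrating by parts, we get
\begin{align}\label{eq:pert}
\Big|\int_{I_x}e^{\jj\psi}(f-1)\,dt\Big|\lesssim Lx\min(x,|\alpha|^{-1/2}).
\end{align}
Finally, write $E(t)=\Pr\{Y>|t|\}$ for a random variable $Y\ge0$, and put $y_0=\min(T,|\alpha|^{-1/2})$. We have $\E Y\lesssim x_0$ and $\E Y^2\lesssim x_0^2$. Therefore
\begin{align*}
\E[Y\min(Y,y_0)]&\lesssim x_0\min(x_0,y_0),\\
\E\min(Y,y_0)&\ge\hat g(1)^2\min(x_0,y_0).
\end{align*}
Averaging \eqref{eq:cos} and \eqref{eq:pert} with $x=\min(Y,T)$ proves the lemma.
\end{proof}

Fix $K=\max(1,1/c_*)$.

\emph{1) Nonnegativity of $\rho$.} The $\bu$-marginal of $\rho_2$ has density $O(1)$. The same holds for $\rho_1$. Indeed, a given $\bu$ is within $2K\eps$ of $\bU(\sigma)$, in each coordinate, on at most $4K+2$ rows. On each row this happens for a set of $\sigma$ of measure at most $4K\eps^2$. It follows that $\bar\rho_1$ has density $O(\eps^{-3})$ in $(\bc,\bu)$.

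Where this density is nonzero, there is $\sigma_0\in[-1,2]$ such that the coordinates of $\bu-\bU(\sigma_0)$ are at most $2K\eps$ in modulus, and those of $\ell(\sigma_0)-\bp(\sigma_0)$ are at most $2\eps$ and $2\eps^2$. For $|\sigma-\sigma_0|\le\eps$, we then have
\begin{align*}
&|u_1|\le1, &&|u_2-\sigma|\le(2K+1)\eps,\\
&|\ell_1(\sigma)-p_1(\sigma)|\le4\eps, &&|\ell_2(\sigma)-p_2(\sigma)|\le(2K+3)\eps^2 .
\end{align*}
For these $\sigma$, all four arguments of $g$ in the density of $\bar\rho_2$ lie in $[-1,1]$. That density is therefore $\gtrsim\eps\cdot\eps^{-4}$. Hence $\bar\rho_1\le B\bar\rho_2$ and $\rho\ge0$ for large $B$.

\emph{2) Transfer functions.} Fix $s\in[0,1]$ and an angular frequency $\bxi\ne\bm0$. Put
\begin{align*}
\alpha=\xi_1/\eps,\qquad\beta=\xi_2,\qquad\lambda=\eps^2(|\alpha|+|\beta|).
\end{align*}
Let $\Phi$, $\Phi_1$, and $\Phi_2$ be the integrals of $e^{-\jj\bxi\cdot(\ell(s)-\bp(s))}$ against $\rho$, $\rho_1$, and $\rho_2$. With $t=\sigma-s\in[-1-s,2-s]$, we have
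\begin{align*}
\Phi_1&=\int e^{\jj\varphi(t)}\hat g(K\eps\xi_1t)\,\hat g(K\eps\xi_2t)\,dt,\\
\Phi_2&=\int e^{\jj\beta t^2/2}f(t)\,\hat g(5K\xi_1t)\,\hat g(5K\eps\xi_2t)\,dt,
\end{align*}
where $f(t)=e^{-\jj\xi_1(p_1(s+t)-p_1(s))}$ and
\begin{align*}
\varphi(t)=\xi_1\big(tU_1(s+t)-p_1(s+t)+p_1(s)\big)+\beta t^2/2 .
\end{align*}
Note that $\varphi'(t)=(\beta\pm\alpha)t$, with the sign alternating between rows. Furthermore,
\begin{align}\label{eq:Phi}
\Phi=(1-k_1)\Phi_1+B(1+k_2)\Phi_2,
\end{align}
where $k_1=\hat g(\eps\xi_1)\hat g(\eps^2\xi_2)$ and $k_2=\hat g(5K\eps\xi_1)\hat g(5K\eps^2\xi_2)>0$. We have $0\le1-k_1\lesssim\min(1,\lambda)$, and $1-k_1\gtrsim1$ if $\lambda\ge1$.

\emph{3) Positive terms.} Apply case 1) of Lemma \ref{lem:fresnel} to both halves of $\Phi_2$, with chirp rate $\beta$. Here $L=|\xi_1|/2$, so $Lx_0\le c_*$. Also $x_0\gtrsim\eps/\lambda$, $T\ge1$, and $|\beta|^{-1/2}\ge\eps/\sqrt\lambda$. Hence
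\begin{align}\label{eq:Phi2}
\Re\Phi_2\gtrsim\frac{\eps}{1+\lambda}.
\end{align}

Write $\Phi_1=N+R$, where $N$ is the integral over $|t|\le\eps/2$. The interior of this interval contains at most one corner. Apply case 2) of Lemma \ref{lem:fresnel} with $\psi=\varphi-\beta t^2/2$ and with $e^{\jj\beta t^2/2}$ as the Lipschitz factor. Here $L=|\beta|\eps/2$, so again $Lx_0\le c_*$. For $|\bxi|\le\eps^{-3}$, we obtain
\begin{align}\label{eq:N}
\Re N\gtrsim\min\Big(\frac1{\eps|\bxi|},\ \eps,\ |\alpha|^{-1/2}\Big)\ge\eps^2 .
\end{align}

\emph{4) Distant rows.} We claim that
\begin{align}\label{eq:R}
|R|\lesssim\eps/\lambda .
\end{align}
If $|\alpha|\le2|\beta|$, then $|R|\le\int\hat g(K\eps\beta t)dt\lesssim1/(\eps|\beta|)\lesssim\eps/\lambda$.

Now let $|\alpha|>2|\beta|$, so that $\eps/\lambda\asymp1/(\eps|\alpha|)$. As in Lemma \ref{lem:fresnel}, the weight in $\Phi_1$ is an average of indicators of intervals $[-y,y]$. It thus suffices to bound, uniformly in $y$, the integral of $e^{\jj\varphi}$ over
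\begin{align*}
-\min(y,1+s)\le t\le\min(y,2-s),\qquad|t|>\eps/2 .
\end{align*}
Integrate by parts on each row, using $|\varphi'(t)|\ge|\alpha t|/2$. The remaining integrals and the four outer boundary terms contribute $O(1/(\eps|\alpha|))$. The corner at $t_m=m\eps-s$ contributes
\begin{align*}
\pm\frac{2\alpha}{\alpha^2-\beta^2}\cdot\frac{e^{\jj\varphi(t_m)}}{\jj t_m},
\end{align*}
with a sign that depends only on the parity of $m$. Since $p_1(m\eps)=0$,
\begin{align*}
\varphi(t_m)=\xi_1p_1(s)+(-1)^m\xi_1t_m/2+\beta t_m^2/2 .
\end{align*}

For each parity, write $m=m_0+2i$ with $|t_{m_0}|\le\eps$. Then $\varphi(t_m)=Q(i)$ for a real polynomial $Q$ of degree at most two. Also $1/t_m=1/(2i\eps)+O(1/(\eps i^2))$ for $i\ne0$. The term $i=0$, if present, has $|1/t_m|\le2/\eps$. The two endpoints of the range of $t$ differ in modulus by a factor of at most two, so the unpaired indices contribute $O(1)$ to $\sum_i1/|i|$.

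For the paired indices we use the theorem of Arkhipov and Oskolkov \cite{ao}. It states that
\begin{align*}
\Big|\sum_{0<|i|\le J}\frac{e^{\jj Q(i)}}i\Big|\le C_d
\end{align*}
for all $J$ and all real polynomials $Q$ of degree at most $d$. Hence the corners also contribute $O(1/(\eps|\alpha|))$, and \eqref{eq:R} follows.

\emph{5) Conclusion.} By \eqref{eq:R}, $(1-k_1)|R|\lesssim\eps/(1+\lambda)$. For a sufficiently large absolute $B$, \eqref{eq:Phi} and \eqref{eq:Phi2} give
\begin{align*}
\Re\Phi\ge(1-k_1)\Re N+\frac{\eps}{1+\lambda}.
\end{align*}
Let $|\bxi|\le\eps^{-3}$. Both terms are nonnegative by \eqref{eq:N}. The first is $\gtrsim\eps^2$ if $\lambda\ge1$, and the second is at least $\eps/2$ if $\lambda\le1$. Thus $|\Phi|\gtrsim\eps^2$, and this extends to $\bxi=\bm0$ by continuity.

The directions of $\rho$ lie in $[-10K,10K]^2$ and have density $O(1)$. Replace each ray $\ell(s)$ by $\ell(s)/(20K)+s(\frac12,\frac12)$, and divide the measure by an absolute constant so that \eqref{eq:passive} holds. The result is a camera whose MTF at $\bw$ is a constant times $|\Phi|$ at $\bxi=\pi\bw/(10K)$. For $|\bw|\le n$, we have $|\bxi|\le n\le\eps^{-3}$, so $|H|^2\gtrsim\eps^4\asymp n^{-4/3}$. Together with \eqref{eq:upper}, this proves \eqref{eq:main}.

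\subsection{Proof of Proposition \ref{prop:hilbert}}\label{app:hilbert}
The Hilbert curve preserves Lebesgue measure. It maps consecutive intervals of the grid of length $4^{-i}$ onto squares of side $2^{-i}$ that share an edge \cite{sagan}. Hence $|\bU(t)-\bU(\sigma)|\le5|t-\sigma|^{1/2}$.

Parametrize the rays by $\bu=\bU(\sigma)$, with $\sigma$ uniform on $[0,1]$. For $\sigma\in I_i$, \eqref{eq:hilbert} gives
\begin{align*}
\ell(s)-\bp(s)=\int_s^{\sigma_i}\big(\bU(t)-\bU(\sigma)\big)\,dt .
\end{align*}
Put $d=(60n)^{-2/3}$, so that $4^{-k}\le d\le1$. If $|\sigma-s|\le d$, the interval of integration has length at most $2d$ and lies within $d$ of $\sigma$. Thus $|\ell(s)-\bp(s)|\le10d^{3/2}=1/(6n)$. Consequently, $\mu_s$ gives mass at least $d$ to the disc of radius $1/(6n)$ about $\bp(s)$.

Let $\mathcal D$ be the disc $|\bw|\le n/2$, and put $\chi=(1_{\mathcal D}*1_{\mathcal D})/|\mathcal D|$. Then $0\le\chi\le1$, and $\chi$ vanishes outside the band. Its Fourier transform is nonnegative, and is at least $|\mathcal D|/4$ on $|\bx|\le1/(3n)$. Therefore
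\begin{align*}
\pi n^2G(n,s)\ge\int\chi|H|^2d\bw\ge\frac{\pi n^2}{16}\,d^2 .
\end{align*}
Since $16\cdot60^{4/3}<4000$, the proposition follows.

\end{document}
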